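\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cot}{\operatorname{Cot}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Dual Gabriel Theorem via an injective hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dual Gabriel theorem of Chen, Huang and Zhang: a coalgebra $C$ with separable coradical $C_0$ embeds in $\Cot_{C_0}(C_1/C_0)$, with $C_1$ mapped onto $C_0\oplus C_1/C_0$. The key observation is that the injective hull of $C_0$ as a $C_0$-$C$-bicomodule is, as a right comodule, just $C$. Its left coaction then yields a coalgebra projection $C\to C_0$. The proof uses no Hochschild cohomology and no reduction to finite-dimensional algebras, and it assumes neither the Wedderburn-Malcev theorem nor the Heyneman-Radford theorem.
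\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{} Let $A$ be a finite-dimensional algebra with radical $J$. If $A/J$ is separable, then $A$ is a quotient of the tensor algebra of $J/J^2$ over $A/J$. For an elementary algebra this is Gabriel's presentation by a quiver with relations. The hard step is Wedderburn's principal theorem, which lifts $A/J$ to a subalgebra of $A$. Its usual proof, due to Hochschild [H], is an induction in which a $2$-cocycle is removed at each stage.

\subsection{} For pointed coalgebras, embeddings into path coalgebras were obtained by Radford [Rad], Chin and Montgomery [CMon], and Woodcock [W]. Chen, Huang and Zhang treated all coalgebras with separable coradical ([CHZ], Theorem 3.1). Their proof combines three results:
\begin{itemize}
\item the dual Wedderburn-Malcev theorem ([M], Theorem 5.4.2);
\item the universal property of cotensor coalgebras, which goes back to Nichols ([N], Proposition 1.4.2);
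\item the Heyneman-Radford injectivity criterion ([M], Theorem 5.3.1).
\end{itemize}
The same construction underlies the functorial treatment of the pointed case in [IMQ]. For a recent version with generalized path coalgebras see [Y], Proposition 4.6.

Most of the difficulty lies in the first of the three results, which [CHZ] quotes without proof. The proofs of it known to us are of two kinds. One starts from the finite-dimensional theorem and fits the finite-dimensional splittings together. See [IM], Theorem 4.6, where this is done for the dual algebras with the help of Malcev's conjugacy theorem. The other proceeds along the coradical filtration and uses the vanishing of a second Hochschild cohomology group at each step. See [JLMS] and [AMS].

\subsection{} This note proves the theorem of [CHZ] in full generality, including the splitting. In Section 2 we obtain a coalgebra projection $C\to C_0$ by comparing two injective hulls of $C_0$. The projection is produced on all of $C$ at once, so there are no partial splittings to correct or to fit together. This is the main simplification. In Section 3 we write down the embedding and read off its injectivity from its leading term.

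Several ingredients are borrowed. The formula for the embedding is Nichols's, and its component of degree one is chosen as in [CHZ]. Passing to leading terms is the usual associated graded argument. Encoding a homomorphism by a bi(co)module that is regular on one side is a standard device of Morita theory (for coalgebras see [T]). In the pointed case, Lemma 2.2 amounts to Green's decomposition of $C$ into injective hulls of simple comodules [G], the comodule form of lifting idempotents. We have not found the argument of Section 2 in the literature, although its analogue for algebras (Remark 2.3) may be known to specialists.

\subsection{} We work over an arbitrary field $K$. Let $(C,\Delta,\varepsilon)$ be a coalgebra of any dimension. For linear maps $f:C\to V$ and $g:C\to W$, put
$$f*g=(f\ot g)\Delta:\ C\longrightarrow V\ot W.$$
This product is associative, and $f^{*n}$ denotes the $n$-th power of $f$.

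Write $D=C_0$ for the coradical and $\pi:C\to C/D$ for the quotient map. In this notation the definition of the coradical filtration reads
\begin{equation}\label{filt}
C_{n-1}=\Ker \pi^{*n}\qquad (n\ge 1).
\end{equation}
Put $M=C_1/C_0$. The coactions of the $C$-$C$-bicomodule $C/D$ restrict to maps $\rho_l:M\to D\ot M$ and $\rho_r:M\to M\ot D$, which make $M$ a $D$-$D$-bicomodule.

Let $M^{\square 0}=D$. For $n\ge1$, let $M^{\square n}$ consist of those $x\in M^{\ot n}$ on which $\rho_r$ in the $a$-th factor and $\rho_l$ in the $(a+1)$-st factor agree, for all $0<a<n$. The cotensor coalgebra is
$$\Cot_D(M)=\bigoplus_{n\ge0}M^{\square n}.$$
It contains $D$ as a subcoalgebra. For $x\in M^{\square n}$ with $n\ge1$, one has $\varepsilon(x)=0$, and $\Delta(x)$ has one component in each $M^{\square a}\ot M^{\square (n-a)}$, namely
\begin{equation}\label{cot}
\begin{cases}
(\rho_l\ot\Id)(x) & \text{if } a=0,\\
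x & \text{if } 0<a<n,\\
(\Id\ot\rho_r)(x) & \text{if } a=n.
\end{cases}
\end{equation}

\subsection{} We use three textbook facts, valid for every coalgebra. See [M], Theorem 5.2.2 for the first, and [G] or [DNR], Chapters 2 and 3 for the others. A subcomodule is called \emph{essential} if it has nonzero intersection with every nonzero subcomodule.

\begin{enumerate}
\item[(a)] $C=\bigcup_{n\ge0}C_n$.
\item[(b)] For a right $C$-comodule $(V,\rho)$, the socle $\rho^{-1}(V\ot D)$ is essential in $V$. The socle of $C$ is $D$.
\item[(c)] The right comodule $V\ot C$ is injective for every vector space $V$. Every comodule has an injective hull, that is, it is an essential subcomodule of an injective comodule.
\end{enumerate}

Since $D$-$C$-bicomodules are the right comodules over $D^{cop}\ot C$, they too have injective hulls.

The coalgebra $D$ is \emph{separable} if it remains cosemisimple under every field extension. This hypothesis enters only in the following form.

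\begin{enumerate}
\item[(d)] If $D$ is separable, then every subbicomodule of a $D$-$D$-bicomodule is a direct summand.
\end{enumerate}

Indeed, let $A$ and $B$ be the duals of two simple subcoalgebras of $D$. Over the algebraic closure of $K$ they become products of matrix algebras, and hence so does $A^{op}\ot B$. Thus $A^{op}\ot B$ has no nonzero nilpotent ideal, and is semisimple. Therefore $D^{cop}\ot D$ is cosemisimple, which gives (d).

\section{The projection onto the coradical}

\subsection{} Our first goal is the splitting part of the dual Wedderburn-Malcev theorem.

\begin{thm}
If the coradical $D$ of $C$ is separable, then some coalgebra map $p:C\to D$ restricts to the identity on $D$.
\end{thm}

\subsection{} Regard $D$ as a $D$-$C$-bicomodule by means of $\Delta$. The following lemma is the heart of the proof.

\begin{lem}
Assume that $D$ is separable, and let $E$ be an injective hull of the $D$-$C$-bicomodule $D$. Then there is an isomorphism $E\to C$ of right $C$-comodules which is the identity on $D$.
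\end{lem}

\noindent{\bf Proof}\quad We show that $E$ is still an injective hull of $D$ when the left coaction is forgotten.

Give $E\ot C$ the left coaction of $E$ and the right coaction of $C$. The right coaction $\rho:E\to E\ot C$ is then a monomorphism of bicomodules, so it splits. By (c), $E$ is injective as a right $C$-comodule.

The right socle $S=\rho^{-1}(E\ot D)$ is a subbicomodule of $E$ containing $D$. It is a $D$-$D$-bicomodule, because
$$\rho(S)\subseteq (S\ot C)\cap(E\ot D)=S\ot D.$$
By (d), $S=D\oplus S'$ for some subbicomodule $S'$. Since $D$ is essential in the bicomodule $E$, we have $S'=0$. Thus $S=D$, and by (b), $D$ is essential in the right comodule $E$.

By (b) and (c), $C$ is also an injective hull of the right comodule $D$, and the usual uniqueness argument applies. Extend the inclusion $D\to C$ to a right comodule map $E\to C$. Its kernel meets $D$ trivially, so is zero. Its image is then an injective comodule and has a complement in $C$. This complement also meets $D$ trivially, so is zero. \hfill$\square$

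\subsection{} Proof of Theorem 2.1

\vskip5pt

Transport the left coaction of $E$ to $C$ by Lemma 2.2. We get a left coaction $\lambda:C\to D\ot C$ with $\lambda|_D=\Delta|_D$ and
$$(\Id\ot\Delta)\lambda=(\lambda\ot\Id)\Delta,\qquad
(\Delta\ot\Id)\lambda=(\Id\ot\lambda)\lambda .$$
Put $p=(\Id\ot\varepsilon)\lambda:C\to D$. Applying $\Id\ot\varepsilon\ot\Id$ to the first identity gives $\lambda=(p\ot\Id)\Delta$. Applying $\Id\ot\Id\ot\varepsilon$ to the second then gives
$$\Delta p=(\Id\ot p)\lambda=(p\ot p)\Delta .$$
Finally, $(\varepsilon\ot\Id)\lambda=\Id$ gives $\varepsilon p=\varepsilon$, and $\lambda|_D=\Delta|_D$ gives $p|_D=\Id$. \hfill$\square$

\begin{rem}
For a finite-dimensional algebra $A$ with $A/J$ separable, the argument dualizes as follows. The projective cover $P$ of $A/J$ as an $A$-$(A/J)$-bimodule is also its projective cover as a left $A$-module. Hence $P\simeq A$ as left modules, and the right action on $P$ is the desired splitting $A/J\to \operatorname{End}_A(P)^{op}\simeq A$.
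\end{rem}

\begin{rem}
No splitting theorem is concealed in the existence of injective hulls, which is the Zorn's lemma argument of Eckmann and Schopf [ES]. We recall it. Embed a comodule $V$ in the injective comodule $X=V\ot C$. Choose a subcomodule $N\subseteq X$ maximal with $N\cap V=0$, and then a subcomodule $E\supseteq V$ maximal with $E\cap N=0$. Then $V$ is essential in $X/N$. Extend the inclusion $E\to X$ along $E\hookrightarrow X/N$ to a comodule map $g:X/N\to X$. As $g$ is injective on $V$, it is injective, and $V$ is essential in its image. This image contains $E$ and meets $N$ trivially, so it equals $E$. Thus $E$ is a retract of $X$, and is an injective hull of $V$.
\end{rem}

\section{The dual Gabriel Theorem}

\subsection{} We can now prove Theorem 3.1 of [CHZ].

\begin{thm}
If the coradical $C_0$ of a coalgebra $C$ is separable, then there is an injective coalgebra map
$$i:C\longrightarrow \Cot_{C_0}(C_1/C_0)$$
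such that $i(C_1)=C_0\oplus C_1/C_0$.
\end{thm}

\subsection{} Injectivity will come from an observation that holds in any coalgebra.

\begin{lem}
For $n\ge1$ we have $\pi^{*n}(C_n)\subseteq M^{\ot n}$.
\end{lem}

\noindent{\bf Proof}\quad By \eqref{filt}, $\pi*\pi=\delta\pi$ for a linear map $\delta:C/D\to C/D\ot C/D$ with kernel $M$. Let $c\in C_n$. Applying $\delta$ to any one factor of $\pi^{*n}(c)$ gives $\pi^{*(n+1)}(c)=0$. Hence $\pi^{*n}(c)$ lies in $(C/D)^{\ot(a-1)}\ot M\ot (C/D)^{\ot(n-a)}$ for $1\le a\le n$. The intersection of these subspaces is $M^{\ot n}$. \hfill$\square$

\subsection{} Proof of Theorem 3.1

\vskip5pt

Take $p$ from Theorem 2.1. Composing the two $C$-coactions of $C/D$ with $p$ makes $C/D$ a $D$-$D$-bicomodule, whose coactions send $\pi(c)$ to $(p*\pi)(c)$ and $(\pi*p)(c)$. Since $p|_D=\Id$, they restrict to $\rho_l$ and $\rho_r$ on $M$. By (d), there is a bicomodule map $r:C/D\to M$ with $r|_M=\Id$. Then $q=r\pi$ satisfies
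\begin{equation}\label{colin}
\rho_l\, q=p*q,\qquad \rho_r\, q=q*p .
\end{equation}
Define
$$i=\sum_{n\ge0}i_n,\qquad i_0=p,\qquad i_n=q^{*n}=r^{\ot n}\pi^{*n}\quad(n\ge1).$$

\emph{The map $i$ is well defined.} For $n\ge1$, $i_n$ vanishes on $C_{n-1}$ by \eqref{filt}. So by (a) the sum is finite on each element of $C$. By \eqref{colin}, applying $\rho_r$ to the $a$-th factor of $q^{*n}$, or $\rho_l$ to the $(a+1)$-st, gives the same map $q^{*a}*p*q^{*(n-a)}$. Hence $i_n(C)\subseteq M^{\square n}$.

\vskip5pt

\emph{It is a coalgebra map.} We have $\Delta i_0=i_0*i_0$. For $n\ge1$, \eqref{cot} and \eqref{colin} give
$$\Delta i_n=p*q^{*n}+\sum_{0<a<n}q^{*a}*q^{*(n-a)}+q^{*n}*p=\sum_{a=0}^n i_a*i_{n-a},$$
where the $a$-th term takes values in $M^{\square a}\ot M^{\square(n-a)}$. Summing over $n$ gives $\Delta i=(i\ot i)\Delta$. Also $\varepsilon i=\varepsilon p=\varepsilon$.

\vskip5pt

\emph{It is injective.} Let $c\ne0$, and let $n$ be minimal with $c\in C_n$. If $n=0$, then $i_0(c)=c\ne0$. If $n\ge1$, then $i_n(c)=\pi^{*n}(c)$ by Lemma 3.2, and this is nonzero by \eqref{filt}. In both cases $i(c)\neq0$.

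\vskip5pt

\emph{The image of $C_1$.} For $c\in C_1$ we have $i(c)=p(c)+\pi(c)\in D\oplus M$. Conversely, for $d\in D$ and $c\in C_1$, the element $d+c-p(c)$ of $C_1$ is sent to $d+\pi(c)$. Hence $i(C_1)=D\oplus M$. \hfill$\square$

\begin{rem}
The coradical of a pointed coalgebra is separable, and in that case $\Cot_{C_0}(C_1/C_0)$ is the path coalgebra of the Gabriel quiver of $C$ ([CHZ], Remark 3.5). So the proof above also gives the embedding of a pointed coalgebra into its path coalgebra ([CMon], Theorem 4.3).
\end{rem}

\end{document}
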